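\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\makeatletter
\renewcommand{\subsubsection}{\@startsection{subsubsection}{3}{0mm}{1ex}{-0.3em}{\normalfont\normalsize\itshape}}
\makeatother

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ch}{\mathbf{ch}}
\newcommand{\ind}{\mathtt{index}}
\newcommand{\Tr}{\mathtt{Tr}}
\newcommand{\tr}{\mathtt{tr}}
\newcommand{\ee}{\mathtt{e}}
\newcommand{\proof}{\noindent{\it Proof.}\ }
\newcommand{\hB}{\hspace*{\fill}$\Box$\par\medskip}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ddd}[prop]{Definition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{kor}[prop]{Corollary}

\title{Eta forms and Deligne cohomology without corners}
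\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\noindent MSC: 58J28 (primary), 55S35 (secondary)

\begin{abstract}
\begin{enumerate}
\item Suppose that the index of a family of Dirac operators is trivial
over the $(k-1)$-skeleton of the base. Bunke proved that its obstruction
classes of degree $k$ have natural lifts to integral Deligne cohomology,
and that these determine a canonical lift of the Chern class of degree
$k$. We give a short proof of this theorem.
\item The main step is the observation that two invertible smoothing
perturbations of a family of Dirac operators differ, up to stabilization
and homotopy, by a matrix-valued function. It follows by forming the two
Schur complements of one $2\times 2$ block operator.
\item The Deligne classes are then obtained by integrating a single
$\eta$-form over simplicial cycles. All fibres which occur are closed.
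Even and odd degrees are treated together, and the base need not be
compact.
\end{enumerate}
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents
\parskip1ex

\section{Introduction}

\subsection{Families, tamings, and obstructions}

\subsubsection{}
A geometric family $\cE$ over a manifold $B$ is a smooth bundle of closed
oriented manifolds with a vertical metric, a horizontal distribution, and
a family of Dirac bundles. It determines a family $D$ of Dirac operators,
a class $\ind(\cE)\in K^*(B)$, and a closed form $\Omega(\cE)$, the local
index form. By Bismut's theorem this form represents $\ch(\ind(\cE))$.

A taming of $\cE$ is a smooth family $Q$ of selfadjoint smoothing
operators, odd if the fibres are even-dimensional, such that $D+Q$ is
invertible. It has an $\eta$-form $\eta(Q)$ with $d\eta(Q)=\Omega(\cE)$.
The terminology is that of \cite{bunke}.

\subsubsection{}
We fix $k\ge 1$ and define $m$ by $k\in\{2m-1,2m\}$. Characteristic
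classes are indexed by their cohomological degree. The subgroup
$K_k(B)\subseteq K^*(B)$ consists of the classes which vanish on the
$(k-1)$-skeleton of $B$. A class $\psi\in K_k(B)$ has a non-empty
obstruction set $\bo^k(\psi)\subseteq H^k(B,\Z)$, formed by its
representatives on the second page of the Atiyah-Hirzebruch spectral
sequence (see \ref{obsdef}).

\subsection{The lift to Deligne cohomology}

\subsubsection{}
A Deligne cohomology class $u\in H^k_{Del}(B)$ has a curvature form $R^u$,
a characteristic class $\bv(u)\in H^k(B,\Z)$, and a holonomy
$u(z)\in\R/\Z$ along every smooth $(k-1)$-cycle $z$. A $(k-1)$-form
$\alpha$ defines the class $a(\alpha)$ with holonomy $\int_z\alpha$.

We single out the classes which look like $\eta$-forms in dimensions
below $k$.

\begin{ddd}\label{maindef}
The set $\ind^k_{Del}(\cE)$ consists of all $u\in H^k_{Del}(B)$ with the
following two properties.
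\begin{enumerate}
\item $R^u=\Omega^k(\cE)$.
\item If $f:U\to B$ is smooth and the manifold $U$ has the homotopy type
of a $CW$-complex of dimension $<k$, then $f^*u=a(\eta^{k-1}(Q))$ for some
taming $Q$ of $f^*\cE$.
\end{enumerate}
We write $\ind^k_{Del}(\cE,x)$ for the subset on which $\bv(u)=x$.
\end{ddd}

\subsubsection{}
The purpose of this paper is a new proof of the following result. It is
the main theorem of \cite{bunke}, where it is described in Subsection 1.4
and established in Section 8.

\begin{theorem}[Bunke]\label{main}
Let $\cE$ be a geometric family over $B$ with $\ind(\cE)\in K_k(B)$.
\begin{enumerate}
\item The set $\ind^k_{Del}(\cE,x)$ is non-empty if and only if
$x\in\bo^k(\ind(\cE))$.
\item For every smooth map $f:B'\to B$ we have
$$f^*\ind^k_{Del}(\cE,x)\subseteq\ind^k_{Del}(f^*\cE,f^*x)\ .$$
\item The set $(-1)^{m-1}(m-1)!\,\ind^k_{Del}(\cE)$ consists of a single
class $\hat c_k(\cE)$. This class commutes with pull-back, and
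$$\bv(\hat c_k(\cE))=c_k(\ind(\cE))\ ,\qquad
R^{\hat c_k(\cE)}=(-1)^{m-1}(m-1)!\,\Omega^k(\cE)\ .$$
\item Every smooth $(k-1)$-cycle $z$ has a neighbourhood over which $\cE$
admits a taming. The class $\hat c_k(\cE)$ is the only one such that, for
all $z$ and all tamings $Q$ near $z$,
$$\hat c_k(\cE)(z)=(-1)^{m-1}(m-1)!\int_z\eta^{k-1}(Q)\quad\bmod\Z\ .$$
\end{enumerate}
\end{theorem}

In \cite{bunke} the set $\ind^k_{Del}(\cE)$ is defined by a construction.
After the theorem has been proved we check that this construction gives
exactly the set of Definition \ref{maindef} (Proposition \ref{compare}).

\subsection{The method and earlier work}

\subsubsection{}
We triangulate $B$ and choose a single taming $Q$ near the
$(k-1)$-skeleton. For a $k$-simplex $\tau$ we show that
\begin{equation}\label{idea}
\int_\tau\Omega^k(\cE)-\int_{\partial\tau}\eta^{k-1}(Q)
\end{equation}
is the value on $\tau$ of an obstruction cocycle. In particular it is an
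integer. Hence integration of $\eta^{k-1}(Q)$ over simplicial cycles
extends to a differential character. A change of $Q$ alters these
integrals by elements of $\frac{1}{(m-1)!}\Z$.

Both facts concern the difference of two tamings, since $\cE$ can be tamed
over $\tau$. Lemma \ref{schur} replaces this difference by a matrix-valued
function, simultaneously in $K$-theory and for $\eta$-forms. The
$\eta$-form of a matrix is a Gaussian integral.

\subsubsection{}
Bunke's proof multiplies the fibres by simplices and forms a \v{C}ech
cocycle from the $\eta$-forms of the products. It requires Fredholm theory
and a local index theorem for fibres with corners of any codimension
\cite[Sec.~3, 4]{bunke}, and an obstruction theory for tamed chains
\cite[Sec.~6]{bunke}. The connection with $\bo^k$ is made by an adiabatic
limit, a Kasparov product, and a bordism between two kinds of resolutions
\cite[Thm.~7.11]{bunke}. None of this is needed here. We do take over
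from \cite[Sec.~8.4]{bunke} the idea of comparing lifts by their
holonomies, using the integrality of $(m-1)!\,\ch_{k-1}$. Definition
\ref{maindef} is suggested by \cite[Cor.~8.18]{bunke}.

Independently, Lott \cite{lott} constructed a set of Deligne classes with
curvature $\Omega^k(\cE)$. He also works with \v{C}ech cocycles. They
involve an auxiliary bundle with connection whose choice has to be shown
to be irrelevant, and odd degrees are reached from even ones by
integration over a circle in Deligne cohomology. Differential $K$-theory
provides a lift of the Chern character with rational coefficients
\cite{bs}, and lifts of the Chern classes with a different curvature
\cite{bunkechern}.

\subsubsection{}
The fact that two $\eta$-forms of one family differ by a Chern character
is due to Melrose and Piazza, as part of their index theory for families
with boundary \cite{mp1,mp2}; see also \cite[Thm.~2.9]{dz}. In
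\cite[Cor.~4.19]{bunke} it is deduced from the index theorem for a
cylinder. Melrose and Rochon \cite{mr} prove a version using the suspended
pseudodifferential calculus. We do not quote this fact but obtain it from
Lemma \ref{schur}.

The algebra in that lemma is classical. It underlies Haynsworth's inertia
formula \cite{hay} and the method of Grushin problems \cite{sz}. The
construction of a character from a transgression form goes back to Cheeger
and Simons \cite{cs}. The contribution of the present paper is to apply
the former to tamings, and to show that together these two devices prove
Theorem \ref{main}.

\section{Further remarks}

\subsection{Conventions}

\subsubsection{}
Base manifolds are second countable. They may be non-compact and may have
a boundary. We use representable $K$-theory and the usual boundary
orientation in Stokes' theorem. We fix a smooth triangulation of $B$ with
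ordered vertices and skeletons $B^j$.

Obstruction classes are normalized so that their rational image is
$\ch_k$. In \cite{bunke} the labelling of the sets $\ind^k_{Del}(\cE,x)$
by \v{C}ech classes carries an additional sign $(-1)^m$. We omit the
degree $k=0$, in which $H^0_{Del}(B)=H^0(B,\Z)$ and there is nothing to
lift.

\subsubsection{}
Only the components of the fibres of dimension $\equiv k\bmod 2$
contribute to $\Omega^k$, $\eta^{k-1}$, $\bo^k$, and $c_k$. We discard the
others. We call an operator {\em symmetric} if it is selfadjoint and, for
even $k$, also odd with respect to the grading. We abbreviate
$\Omega:=\Omega^k(\cE)$ and $\eta:=\eta^{k-1}$ from now on.

\subsubsection{}\label{torus}
Let $W:=\C^n\oplus\C^n$, graded by this decomposition if $k$ is even, and
let
$$J:=\begin{pmatrix}0&1\\1&0\end{pmatrix}\ .$$
We realize $W$ as the kernel of the Dirac operator of a constant geometric
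family $\cW_n$. For even $k$ its fibre is a flat $2$-torus with $n$ copies
of the periodic spinor bundle. For odd $k$ it is a circle with $2n$
copies. A smooth family $\phi$ of invertible symmetric matrices on $W$,
extended by zero on $W^\perp$, is then a taming of $\cW_n$.

On $W^\perp$ the Dirac operator is constant and invertible, and its
spectrum is invariant under $\lambda\mapsto-\lambda$. So $W^\perp$
contributes neither to indices nor to $\eta$-forms, and we drop it from
the notation. Tamings of the fibre-wise disjoint union $\cE\sqcup\cW_n$
are allowed to mix the two parts.

\subsubsection{}
We assume that the Hilbert bundle $H$ on which $D$ acts has infinite rank.
Over components of $B$ where this fails, as it does for zero-dimensional
fibres, we replace $\cE$ by $\cE\sqcup\cW_1$, in particular in Definition
\ref{maindef} and in the existence statement of Theorem \ref{main}, 4.
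This changes neither the index nor $\Omega$. A taming $Q$ of the original
family gives the taming $Q\oplus J$ with the same $\eta$-form.

\subsection{About the contents}

\subsubsection{}
The proof of Theorem \ref{main} occupies Sections \ref{sectame} to
\ref{secdel}. Besides standard topology and elliptic theory it uses the
description of $K$-theory by Fredholm operators (Subsection \ref{fred}), a
theorem of Dixmier and Douady (\ref{dd}), and Bismut's theorem for closed
fibres with its transgression formula (\ref{known}). No result of
\cite{bunke} is used before the comparison in Section \ref{secex}. The
index theory with corners developed in \cite{bunke} is of independent
interest. We bypass it and do not reprove it.

\section{Tamings}\label{sectame}

\subsection{Fredholm operators and relative $K$-theory}\label{fred}

\subsubsection{}
Fix a separable Hilbert space of infinite dimension. For even $k$ let it
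be graded, with both parts of infinite dimension. Let $\bK$ be the space
of bounded symmetric operators $F$ with essential spectrum $\{1,-1\}$. It
has the coarsest topology for which $F$ is strongly continuous and the
compact operator $1-F^2$ is norm continuous. This space classifies $K^k$
(see \cite{atiyah,as}, and \cite{bjs} for the topology). Compact operators
always carry the norm topology.

After a trivialization of $H$ the class $\ind(\cE)$ is given by the map
$$F:=\Lambda D\Lambda:B\to\bK\ ,\qquad \Lambda:=(1+D^2)^{-1/4}\ .$$
Note that $\Lambda=(1-F^2)^{1/4}$ is norm continuous.

\subsubsection{}\label{rel}
For a $CW$-pair $(X,Y)$ the group $K^k(X,Y)$ consists of the homotopy
classes $[F,K]$ of pairs, where $F:X\to\bK$ is continuous and $K$ is a
continuous family of compact symmetric operators on $Y$ such that $F+K$ is
invertible. Addition is the direct sum. The map to $K^k(X)$ forgets $K$,
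and $[F,K]=0$ if $K$ extends to such a family on $X$.

Let $\phi$ be a continuous family of invertible symmetric matrices on $W$,
parametrized by $Y$. It has a class $[\phi]\in K^{k-1}(Y)$. For even $k$
this is the class of the component $\phi^+:Y\to GL(n,\C)$. For odd $k$ it
is the class of the positive spectral bundle minus $n$. If we add a
constant involution on a Hilbert space, then $(0_W,\phi)$ becomes a pair
as above, and
\begin{equation}\label{clutch}
[0_W,\phi]=\pm\,\delta[\phi]\in K^k(X,Y)\ .
\end{equation}
Here $\delta$ is the coboundary map, and the sign depends only on $k$. For
even $k$ this is the difference bundle construction \cite{atiyah}. For odd
$k$ it expresses that the equivalence $F\mapsto-\exp(\pi iF)$ of \cite{as}
sends the segment from $0$ to an involution to its Bott loop, up to a
scalar factor.

\subsection{Existence of tamings}

\subsubsection{}\label{dd}
The results of this subsection are known in substance; see
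\cite{as,mp1,mp2,ivanov}. We include proofs because we need relative
statements over non-compact bases. We use the theorem of Dixmier and
Douady \cite{dd} that a separable continuous field of Hilbert spaces of
infinite dimension over a finite-dimensional paracompact space is trivial.

\begin{lem}\label{bundle}
Let $X$ be a finite-dimensional, locally finite polyhedron, and let
$F:X\to\bK$ be continuous. Then
$$P(F):=\{(b,K)\:|\:b\in X,\ K\mbox{ compact and symmetric},\
F_b+K\mbox{ invertible}\}$$
is a locally trivial bundle over $X$. In particular, a section over a
subpolyhedron which is a deformation retract extends to $X$.
\end{lem}
\proof
The fibre over $b$ is empty precisely if $k$ is even and $F_b$ has
non-zero index. This condition is open and closed. So let
$(b_0,K_0)\in P(F)$, and put $G_b:=F_b+K_0$. The operator $G_b^2-1$ is
compact and norm continuous in $b$. Hence $G_b$ is invertible near $b_0$.
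The involutions $S_b:=G_b|G_b|^{-1}$ are strongly continuous, and
$S_b-F_b=G_b(|G_b|^{-1}-1)+K_0$ is compact and norm continuous.

There is a strongly continuous family of unitaries $U_b$ with
$U_b^*S_bU_b=S_{b_0}$. For even $k$ take the identity on the even part and
$S_bS_{b_0}$ on the odd part. For odd $k$ trivialize the two fields of
eigenspaces of $S_b$. Now
$$(b,K)\mapsto \big(b,\,U_b^*(F_b+K-S_b)U_b\big)$$
identifies $P(F)$ near $b_0$ with the trivial bundle $P(S_{b_0})$.
\hB

\subsubsection{}
Let $F=\Lambda D\Lambda$ again. If $Q$ is symmetric and smoothing, then
$\Lambda$ identifies the kernel of $F+\Lambda Q\Lambda=\Lambda(D+Q)\Lambda$
with that of $D+Q$. Hence one of these selfadjoint Fredholm operators is
invertible if and only if the other is. A taming $Q$ near a subcomplex
$Y\subseteq B$ therefore has a relative index
$$\ind(\cE,Q):=[F,\Lambda Q\Lambda]\in K^k(B,Y)\ ,$$
which is a lift of $\ind(\cE)$.

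\begin{lem}\label{smooth}
Every section $K$ of $P(F)$ over a closed set $Y\subseteq B$ is homotopic
to $\Lambda Q\Lambda$ for a taming $Q$ defined near $Y$. If
$K=\Lambda Q'\Lambda$ on a closed subset $Y'\subseteq Y$, with $Q'$ a
taming near $Y'$, then we can arrange that $Q=Q'$ near $Y'$.
\end{lem}
\proof
It suffices to find a smooth family $Q$ of symmetric smoothing operators
with
$$\|\Lambda_bQ_b\Lambda_b-K_b\|<\|(F_b+K_b)^{-1}\|^{-1}\ ,\quad b\in Y\ .$$
Then we can use the linear homotopy, and invertibility persists near $Y$.
At a single point the inequality is solved by truncating $K_b$ to a large
finite sum of eigenspaces of $D_b^2$. We extend this solution to a smooth
family. Both sides are continuous in $b$, so the inequality still holds at
nearby points of $Y$. Near $Y'$ we use $Q'$ alone. Since the condition on
$Q_b$ is convex, a partition of unity gives a global solution.
\hB

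\subsubsection{}
\begin{prop}\label{exist}
Let $Y\subseteq B$ be a subcomplex. Every lift $\xi\in K^k(B,Y)$ of
$\ind(\cE)$ has the form $\ind(\cE,Q)$. In particular, $\cE$ has a taming
near $Y$ if and only if $\ind(\cE)_{|Y}=0$.
\end{prop}
\proof
Write $\xi=[F',K']$. There is a homotopy from $F'$ to $F$. By Lemma
\ref{bundle} we can extend $K'$ along the restriction of this homotopy to
$[0,1]\times Y$. Thus $\xi=[F,K]$ for some $K$. Now apply Lemma
\ref{smooth}.
\hB

\subsection{Two tamings differ by a matrix}

\subsubsection{}
Consider a block operator with invertible upper left entry $\alpha$. The
factorization
$$\begin{pmatrix}\alpha&\beta\\ \beta^*&\gamma\end{pmatrix}
=\begin{pmatrix}1&0\\ \beta^*\alpha^{-1}&1\end{pmatrix}
\begin{pmatrix}\alpha&0\\0&\gamma-\beta^*\alpha^{-1}\beta\end{pmatrix}
\begin{pmatrix}1&\alpha^{-1}\beta\\0&1\end{pmatrix}$$
shows that it is invertible if and only if the Schur complement
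$\gamma-\beta^*\alpha^{-1}\beta$ of $\alpha$ is invertible. If $\gamma$ is
invertible, then the same holds for its Schur complement
$\alpha-\beta\gamma^{-1}\beta^*$.

\begin{lem}\label{schur}
Let $Q_0$ and $Q_1$ be tamings of $\cE$ near a compact set $Y\subseteq B$.
Then there exist $n$ and, near $Y$, a smooth family $\phi$ of invertible
symmetric matrices on $W=\C^n\oplus\C^n$ such that
$$Q_1\oplus J\quad\mbox{and}\quad Q_0\oplus\phi$$
are homotopic tamings of $\cE\sqcup\cW_n$ near $Y$.
\end{lem}
\proof
Put $D_i:=D+Q_i$ and write $Q_0-Q_1=R+R^*$, where $R$ is smoothing and,
for even $k$, maps $H^-$ to $H^+$. By finite rank approximation and a
partition of unity we can approximate $R$ in norm, uniformly on $Y$, by a
sum $\sum_{j=1}^ne_jf_j^*$. Here $e_j,f_j$ are smooth sections of the
Dirac bundle, even and odd respectively if $k$ is even. Let $C:W\to H$
send the standard basis to $e_1,\dots,e_n,f_1,\dots,f_n$. Then $CJC^*$
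approximates $Q_0-Q_1$. After a small linear homotopy of $Q_1$ we can
therefore assume that, near $Y$,
$$D_1=D_0-CJC^*\ .$$
We define
$$\phi:=J-C^*D_0^{-1}C\ .$$
This family is symmetric, and it is smooth by elliptic regularity. For
$s\in[0,1]$ consider the following symmetric smoothing perturbations of
$D\oplus 0_W$:
$$M_s:=\begin{pmatrix}D_1+s^2CJC^*&sC\\ sC^*&J\end{pmatrix}\ ,\qquad
M_s':=\begin{pmatrix}D_0&sC\\ sC^*&\phi+s^2C^*D_0^{-1}C\end{pmatrix}\ .$$
The Schur complement of $J$ in $M_s$ is $D_1$, so all $M_s$ are
invertible. The Schur complement of $D_0$ in $M_s'$ is $\phi$. Since
$M_1'=M_1$, it follows that $\phi$ is invertible, and hence so are all
$M_s'$. The two paths join $M_0=D_1\oplus J$ to $M_0'=D_0\oplus\phi$.
\hB

\section{Eta forms}\label{seceta}

\subsection{Review of the case of closed fibres}

\subsubsection{}\label{known}
Let $A_t^0=tD+\nabla+\frac{1}{4t}c(T)$ be the Bismut super-connection of
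$\cE$. Fix a smooth function $\chi$ with $\chi(t)=0$ for $t\le 1$ and
$\chi(t)=1$ for $t\ge 2$. For a taming $Q$ we put $A_t:=A_t^0+t\chi(t)Q$.
For odd $k$ we follow Quillen \cite{quillen}: the operators $D$, $c(T)$,
and $Q$ are multiplied by an odd variable $\sigma$ with $\sigma^2=1$, and
$\Tr_s$ is the trace of the coefficient of $\sigma$. Set
$$\lambda_{2m}:=(2\pi i)^{-m}\ ,\qquad
\lambda_{2m-1}:=-\pi^{-1/2}(2\pi i)^{1-m}\ .$$
We use the following facts. Limits and estimates hold locally uniformly
on $B$, with all derivatives.
\begin{enumerate}
\item As $t\to0$, the form $\lambda_k[\Tr_s\ee^{-(A^0_t)^2}]_k$ converges
to $\Omega$, which represents $\ch_k(\ind(\cE))$. The form
$\Tr_s\,\partial_tA_t^0\,\ee^{-(A^0_t)^2}$ is integrable at $t=0$.
\item We have
$\partial_t\Tr_s\ee^{-A_t^2}=-d\,\Tr_s\,\partial_tA_t\,\ee^{-A_t^2}$. Since
$D+Q$ is invertible, both traces decay exponentially as $t\to\infty$.
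\end{enumerate}
The first is the local index theorem for closed fibres; see
\cite{bismut}, \cite[Thm.~2.10]{bf}, \cite[Sec.~4]{bc}, and
\cite[Ch.~10]{bgv}. The second comes from Duhamel's formula and the
spectral gap; see \cite[Ch.~9]{bgv} and \cite{mp1,mp2}.

\subsubsection{}\label{formal}
The $\eta$-form of degree $k-1$ is
$$\eta(Q):=\lambda_k\int_0^\infty
\big[\Tr_s\,\partial_tA_t\,\ee^{-A_t^2}\big]_{k-1}\,dt\ .$$
It is additive under direct sums and commutes with pull-back. By
\ref{known} it satisfies
\begin{equation}\label{deta}
d\eta(Q)=\Omega\ .
\end{equation}
A homotopy of tamings is a taming of the pull-back of $\cE$ to
$[0,1]\times B$. If we integrate (\ref{deta}) over $[0,1]$, then the
right-hand side gives zero. Thus the $\eta$-forms of homotopic tamings
differ by an exact form.

\subsection{The eta form of a matrix}

\subsubsection{}
The next calculation is well known; compare \cite{quillen} and
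\cite[Thm.~2.43]{bc}. In the rest of this section $\pm$ stands for a sign
which depends only on $k$.

\begin{lem}\label{matrix}
If $\phi$ is a smooth family of invertible symmetric matrices on $W$, then
$\eta(\phi)$ is closed and represents $\pm\ch_{k-1}[\phi]$. Moreover
$\eta(J)=0$.
\end{lem}
\proof
By the homotopy $\phi|\phi|^{-s}$ we can assume that $\phi^2=1$. With
$r:=t\chi(t)$ the super-connection on $W$ is $d+r\phi$, with $\sigma$
inserted for odd $k$. Its square is $r^2+r[d,\phi]$. Since
$\int_0^\infty r^{k-1}\ee^{-r^2}dr=\frac12\Gamma(k/2)$, we get
$$\eta(\phi)=\pm\frac{\lambda_k\,\Gamma(k/2)}{2\,(k-1)!}\,
\tr_{(s)}\,\phi\,(d\phi)^{k-1}\ ,$$
with the super trace for even $k$ and the trace for odd $k$. This vanishes
for $\phi=J$.

Let $k=2m$ and $g:=\phi^+$. From $dg^{-1}=-g^{-1}dg\,g^{-1}$ we obtain
$\tr_s\,\phi(d\phi)^{2m-1}=\pm2\,\tr(g^{-1}dg)^{2m-1}$. Hence
$$\eta(\phi)=\pm\frac{(m-1)!}{(2m-1)!\,(2\pi i)^m}\,
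\tr\,(g^{-1}dg)^{2m-1}\ .$$
Let $k=2m-1$ and $\phi=2p-1$. From
$\Gamma(m-\frac12)=\frac{(2m-2)!\,\sqrt\pi}{4^{m-1}(m-1)!}$ we obtain
$$\eta(\phi)=\pm\frac{1}{(m-1)!\,(2\pi i)^{m-1}}\,
\tr\,\big(p-\tfrac12\big)(dp)^{2m-2}\ .$$
Here the term $-\frac12$ contributes $-n$ for $m=1$, and zero for $m>1$.
Up to sign these are the usual Chern-Weil forms for $\ch_{k-1}[\phi]$.
\hB

\subsubsection{}
\begin{kor}\label{jump}
If $Q_0$ and $Q_1$ are tamings near a smooth $(k-1)$-cycle $z$, then
$$(m-1)!\int_z\big(\eta(Q_1)-\eta(Q_0)\big)\in\Z\ .$$
\end{kor}
\proof
Apply Lemma \ref{schur} to the support of $z$. By \ref{formal} and Lemma
\ref{matrix},
\begin{equation}\label{jumpeq}
\int_z\big(\eta(Q_1)-\eta(Q_0)\big)=\int_z\eta(\phi)
=\pm\langle\ch_{k-1}[\phi],z\rangle\ .
\end{equation}
The class $(m-1)!\,\ch_{k-1}[\phi]$ is integral by Newton's identities.
For $k=2m-1$ it is the rank or an integral polynomial in the Chern
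classes. For $k=2m$ it equals $\pm c_{k-1}[\phi]$, because products vanish
in the cohomology of a suspension.
\hB

\subsection{The obstruction cocycle}

\subsubsection{}\label{obsdef}
Let $\psi\in K^k(B)$ have a lift $\xi\in K^k(B,B^{k-1})$. For any
coefficients, $H^k(B,B^{k-1})$ is the group of simplicial $k$-cocycles. So
$$o(\xi)(\tau):=\langle\ch_k(\xi),[\tau,\partial\tau]\rangle$$
defines a cocycle. It is integral by Bott periodicity, since
$\tau/\partial\tau$ is a sphere. The obstruction set is
$$\bo^k(\psi):=\{[o(\xi)]\:|\:\xi\mbox{ is a lift of }\psi\}
\subseteq H^k(B,\Z)\ .$$
Lifts of $\psi_{|B^k}$ to $K^k(B^k,B^{k-1})$, which are used in
\cite{bunke}, give the same cocycles. Indeed, in both cases the lifts form
one orbit of $K^{k-1}(B^{k-1})$.

On a $k$-sphere Newton's identities reduce to
$c_k=(-1)^{m-1}(m-1)!\,\ch_k$. If we apply this to $c_k(\xi)$ on every
$k$-simplex, then we get Kervaire's relation
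\begin{equation}\label{kerv}
c_k(\psi)=(-1)^{m-1}(m-1)!\,x\ ,\qquad x\in\bo^k(\psi)\ .
\end{equation}

\subsubsection{}
We can now compute the number (\ref{idea}).

\begin{prop}\label{cell}
Let $Q$ be a taming near $B^{k-1}$ and $\xi:=\ind(\cE,Q)$. For every
$k$-simplex $\tau$ we have
$$\int_\tau\Omega-\int_{\partial\tau}\eta(Q)=o(\xi)(\tau)\ .$$
\end{prop}
\proof
The index vanishes at the vertices of $\tau$ and therefore on $\tau$. By
Proposition \ref{exist} there is a taming $Q_0$ near $\tau$. We apply
Lemma \ref{schur} to $Q_0$ and $Q_1:=Q$ on $Y:=\partial\tau$. Stokes'
theorem, (\ref{deta}), and (\ref{jumpeq}) give
$$\int_\tau\Omega-\int_{\partial\tau}\eta(Q)
=\int_{\partial\tau}\big(\eta(Q_0)-\eta(Q)\big)
=\pm\langle\ch_{k-1}[\phi],\partial\tau\rangle\ .$$
The same homotopy shows that in $K^k(\tau,\partial\tau)$
$$[F,\Lambda Q\Lambda]+[0_W,J]=[F,\Lambda Q_0\Lambda]+[0_W,\phi]\ .$$
The two middle terms vanish because $J$ and $Q_0$ extend over $\tau$. By
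(\ref{clutch}) the restriction of $\xi$ to $(\tau,\partial\tau)$ is thus
$\pm\delta[\phi]$. Since $\ch$ is compatible with coboundaries, the
assertion holds up to a sign which depends only on $k$.

To determine the sign we take $B=S^k$ and a family whose index generates
the reduced $K$-theory. For even $k$ use a graded vector bundle. For odd
$k$ use the Dirac operator of the circle twisted by a suitable bundle on
$S^1\times S^k$. The $(k-1)$-skeleton misses a point, so $Q$ exists by
Proposition \ref{exist}. We sum over the fundamental cycle. The left-hand
sides add up to $\int_{S^k}\Omega$, and the right-hand sides to
$\langle\ch_k(\ind(\cE)),[S^k]\rangle\ne0$. These numbers agree by
\ref{known}. Hence the sign is $+$.
\hB

\section{Classes in Deligne cohomology}\label{secdel}

\subsection{The character of a taming}

\subsubsection{}\label{char}
We use the model of $H^k_{Del}(B)$ by differential characters \cite{cs}.
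A class $u$ is a homomorphism from smooth singular $(k-1)$-cycles to
$\R/\Z$ for which there is a $k$-form $R^u$ with
$u(\partial w)=\int_wR^u\bmod\Z$ for all smooth $k$-chains $w$. If $h$ is
a real cochain which lifts $u$, then the integral cocycle $R^u-\delta h$
represents $\bv(u)$.

The inclusion of simplicial into smooth singular chains is a
quasi-isomorphism. So $\bv(u)$ can be computed with simplicial cochains.
Moreover every smooth $(k-1)$-cycle can be written as
\begin{equation}\label{decomp}
z=z'+\partial w\ ,\qquad z'\mbox{ simplicial}\ .
\end{equation}
Therefore {\em a character is determined by its curvature and its values
on simplicial cycles.}

\subsubsection{}
\begin{prop}\label{uQ}
Let $Q$ be a taming over an open neighbourhood $N$ of $B^{k-1}$. There is
a unique $u_Q\in H^k_{Del}(B)$ with curvature $\Omega$ and
$(u_Q)_{|N}=a(\eta(Q))$. It satisfies $\bv(u_Q)=[o(\ind(\cE,Q))]$.
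\end{prop}
\proof
In the notation of (\ref{decomp}) we are forced to set
$$u_Q(z):=\int_{z'}\eta(Q)+\int_w\Omega\quad\bmod\Z\ .$$
To see that this is well defined, suppose that $z'+\partial w=0$. By the
quasi-isomorphism, $w$ differs from a simplicial chain $w'$ by a boundary.
The right-hand side is then $\int_{w'}\Omega-\int_{\partial w'}\eta(Q)$,
which is an integer by Proposition \ref{cell}. Thus $u_Q$ is a character
with curvature $\Omega$. The simplicial cochain $\int\eta(Q)$ lifts it,
and Proposition \ref{cell} gives its characteristic class.

It remains to check the restriction to $N$. On any open set $N'\subseteq N$
which deformation retracts onto $B^{k-1}$ we have
$(u_Q)_{|N'}=a(\eta(Q))$, since for $z$ in $N'$ we can choose $w$ in $N'$.
Now let $z$ be any cycle in $N$. We subdivide the triangulation so finely
that $z$ is homologous in $N$ to a cycle on a subcomplex $Y\subset N$ of
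the new $(k-1)$-skeleton with $B^{k-1}\subseteq Y$. By Proposition
\ref{exist} there is a taming $Q_0$ near the new $(k-1)$-skeleton which
can be chosen to extend $Q$ near $Y$; see \ref{extend} below. The
character $u_{Q_0}$ formed with the new triangulation has the same
curvature as $u_Q$ and the same values on cycles in $B^{k-1}$. Hence
$u_Q=u_{Q_0}$, and $u_Q(z)=\int_z\eta(Q)$ by (\ref{deta}).
\hB

\subsubsection{}\label{extend}
The extension of $Q$ in the last step exists whenever $N$ deformation
retracts onto $B^{k-1}$, and in that case the step is not needed, because
we can take $N'=N$. For a larger $N$ it need not exist. {\em We therefore
make the convention that the neighbourhood $N$ in Proposition \ref{uQ} is
always one which deformation retracts onto $B^{k-1}$, and we assert and use
the proposition only in this case.} Its proof then ends with the choice
$N'=N$. Such neighbourhoods are cofinal among all neighbourhoods of
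$B^{k-1}$, so $u_Q$ is defined for every taming $Q$ near $B^{k-1}$.

One such neighbourhood will be used repeatedly. In the barycentric
subdivision let $L$ be the full subcomplex spanned by the barycentres of
the simplices of dimension $\ge k$. It has codimension at least $k$, and
$N_0:=B\setminus L$ deformation retracts onto $B^{k-1}$.

\subsection{The lifts of the obstruction classes}

\subsubsection{}
\begin{prop}\label{all}
The set $\ind^k_{Del}(\cE)$ consists exactly of the classes $u_Q$, where
$Q$ runs over the tamings near $B^{k-1}$.
\end{prop}
\proof
Let $u\in\ind^k_{Del}(\cE)$. Definition \ref{maindef}, applied to the
inclusion of $N_0$, gives a taming $Q$ with $u_{|N_0}=a(\eta(Q))$. Hence
$u=u_Q$.

Conversely, let $Q$ be a taming over $N$, and let $f:U\to B$ be as in
Definition \ref{maindef}. By cellular and smooth approximation there is a
smooth homotopy $g:[0,1]\times U\to B$ with $g_0=f$ and
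$g_1(U)\subseteq N$. By Lemmas \ref{bundle} and \ref{smooth} the taming
$g_1^*Q$ extends to a taming $\tilde Q$ of $g^*\cE$. The character
$$g^*u_Q-a(\eta(\tilde Q))$$
has zero curvature by (\ref{deta}), so it factors over homology. It
vanishes on $\{1\}\times U$, and therefore also on $\{0\}\times U$. This
is the required property of $f^*u_Q$.
\hB

\subsubsection{}
We prove Assertions 1 and 2 of Theorem \ref{main}. By Propositions
\ref{all} and \ref{uQ}, the image of $\ind^k_{Del}(\cE)$ under $\bv$ is
the set of classes $[o(\ind(\cE,Q))]$. By Proposition \ref{exist} this set
is $\bo^k(\ind(\cE))$. This shows 1. Assertion 2 is immediate from
Definition \ref{maindef}.
\hB

\subsection{The lift of the Chern class}

\subsubsection{}
We prove Assertion 3. The set $\ind^k_{Del}(\cE)$ is non-empty by
Assertion 1. For two of its elements the character
$(m-1)!\,(u_{Q_1}-u_{Q_0})$ has zero curvature. By Corollary \ref{jump} it
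vanishes on simplicial cycles. So it is zero, and $\hat c_k(\cE)$ is well
defined. Its curvature is given by Definition \ref{maindef}, its
characteristic class by (\ref{kerv}), and its naturality by Assertion 2.
\hB

\subsubsection{}
We prove Assertion 4. Let $z$ be a smooth $(k-1)$-cycle. By transversality
there is a smooth map $g:B\to B$, homotopic to the identity, such that
$g_*z$ misses $L$. The index vanishes on the neighbourhood $g^{-1}(N_0)$
of $z$. By Proposition \ref{exist} there is a taming over this
neighbourhood.

Now let $Q$ be any taming over any open set $V\subseteq B$. By Definition
\ref{maindef} we have $a(\eta(Q))\in\ind^k_{Del}(\cE_{|V})$. Assertion 3
therefore gives
$$\hat c_k(\cE)_{|V}=\hat c_k(\cE_{|V})=(-1)^{m-1}(m-1)!\,a(\eta(Q))\ .$$
This is the holonomy formula. It prescribes the value on every cycle and
hence determines the class. The proof of Theorem \ref{main} is complete.
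\hB

\section{Comparison and examples}\label{secex}

\subsection{The classes defined by resolutions}

\subsubsection{}
In this subsection the fibres have positive dimension. Let $S(\cE)$ be
the set of Deligne classes defined by tamed resolutions in
\cite[Def.~8.11]{bunke}. In order to compare it with our set we have to
quote its properties. They played no role in the proof above.

A local resolution consists of an open covering $(U_v)$ of $B$ and of
tamings $Q_y$ of the pull-backs of $\cE$ to $U_y\times\Delta^p$. Here $y$
runs over the $p$-simplices of the nerve with $p<k$, the set $U_y$ is the
corresponding intersection, and the $Q_y$ are compatible with the
inclusions of faces. By \cite[Prop.~8.14, Cor.~8.15]{bunke} a local
resolution has a class with curvature $\Omega$, and these classes form
$S(\cE)$. Over an open set on which all $Q_y$ equal one taming $Q$, this
class is $a(\eta(Q))$ \cite[proof of Prop.~8.16]{bunke}. Finally, every
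element of $S(\cE)$ restricts on $N_0$ to $a(\eta(Q))$ for some taming $Q$
\cite[Cor.~8.18]{bunke}.

\subsubsection{}
\begin{prop}\label{compare}
We have $S(\cE)=\ind^k_{Del}(\cE)$.
\end{prop}
\proof
By the last statement quoted, every element of $S(\cE)$ has the form
$u_Q$. Conversely, let $Q$ be a taming near $B^{k-1}$. Cover $B$ by the
open stars $U_v$ of the vertices. By induction on $p$ we construct tamings
$Q_y$ which equal $Q$ near $(U_y\cap B^{k-1})\times\Delta^p$.

For $p<k$ the sets $U_y$ and $U_y\cap B^{k-1}$ are the open stars of one
simplex in $B$ and in $B^{k-1}$. Both are contractible. So
$U_y\times\Delta^p$ deformation retracts onto the subset
$$(U_y\times\partial\Delta^p)\cup\big((U_y\cap B^{k-1})\times\Delta^p\big)$$
on which $Q_y$ is prescribed. The prescribed data are smooth and
compatible, so they extend to a taming near this subset. Lemmas
\ref{bundle} and \ref{smooth} now provide $Q_y$.

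Finally we shrink the covering so that the closures of the new sets lie in
the old ones. By local finiteness all $Q_y$ then equal $Q$ over one
neighbourhood of $B^{k-1}$. By \ref{char} the class of this local
resolution is $u_Q$.
\hB

In particular $\hat c_k(\cE)$ is the class of \cite[Def.~8.19]{bunke}. For
$k=1,2,3$ it is thus the class which is identified in
\cite[Sec.~9]{bunke} with the reduced $\eta$-invariant, the determinant
line bundle, and Lott's index gerbe.

\subsection{The factor $(m-1)!$}

\subsubsection{}
The factor in Theorem \ref{main}, 3 cannot be reduced. Let $m\ge 2$ and
$\cE:=\cW_m$. For $k=2m-1$ take $B:=\C P^{m-1}$ and choose $\phi$ such
that $[\phi]$ is the tautological line bundle minus $1$. For $k=2m$ take
$B:=S^1\times\C P^{m-1}$ and $\phi^+(\zeta,\ell):=\zeta p_\ell+1-p_\ell$,
where $p_\ell$ is the projection onto the line $\ell$.

In both cases $\ind^k_{Del}(\cE)$ contains $a(\eta(J))=0$ and
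$a(\eta(\phi))$. By Lemma \ref{matrix} the holonomy of the second class
along the fundamental cycle of $B$ is $\pm\frac{1}{(m-1)!}$.

\section*{Correction to Proposition \ref{uQ}}

As printed above, Proposition \ref{uQ} allows an arbitrary neighbourhood
$N$, and in that generality it is false. The subdivision argument at the
end of its proof and the first sentence of \ref{extend} are to be
disregarded. The statement which is used in this paper, with its complete
proof, is the following.

\medskip\noindent{\bf Proposition \ref{uQ}.} {\em Let $Q$ be a taming over
an open neighbourhood $N$ of $B^{k-1}$ which deformation retracts onto
$B^{k-1}$. There is a unique $u_Q\in H^k_{Del}(B)$ with curvature $\Omega$
and $(u_Q)_{|N}=a(\eta(Q))$. It satisfies $\bv(u_Q)=[o(\ind(\cE,Q))]$.}

\medskip\proof
For $z=z'+\partial w$ as in (\ref{decomp}) we must set
$u_Q(z):=\int_{z'}\eta(Q)+\int_w\Omega\bmod\Z$. If $z'+\partial w=0$, then
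$w$ differs from a simplicial chain $w'$ by a boundary. The sum is then
$\int_{w'}\Omega-\int_{\partial w'}\eta(Q)$, an integer by Proposition
\ref{cell}. So $u_Q$ is a well-defined character with curvature $\Omega$.
If $z$ lies in $N$, then we can choose $w$ in $N$, and (\ref{deta}) gives
$u_Q(z)=\int_z\eta(Q)\bmod\Z$. The simplicial cochain $\int\eta(Q)$ lifts
$u_Q$, so Proposition \ref{cell} gives the characteristic class.
\hB

\end{document}
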